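\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bb}{\mathbf b}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title[Robin-Robin method for jumping nonlinearities]{On the convergence rate of a Robin-Robin domain decomposition method for jumping nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Does the Robin-Robin nonoverlapping domain decomposition (DD) method converge when the nonlinearity of a quasilinear equation jumps across the interface, as it does for the Richards equation in two soils? The problem is not monotone, and proofs without a smallness condition have been confined to one space dimension. We prove convergence in every dimension, provided the Robin parameters exceed a constant. With two unequal parameters and a relaxation, the method converges geometrically from every initial guess, at a rate independent of the mesh size $h$. An example shows that the lower bound on the parameters cannot be dropped.
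\end{abstract}

\maketitle

\noindent{\bf AMS subject classifications.} 65N55, 65N30, 35J62.

\medskip
\noindent{\bf Keywords.} Robin-Robin domain decomposition method, Richards equation, nonmonotone operator, convergence rate

\section{Introduction}

Nonoverlapping domain decomposition (DD) suits problems whose material law changes across an interface, since each subproblem then contains a single material. The standard example is the Richards equation for flow through two soils. In each soil a Kirchhoff transformation makes the principal part linear. The two transformations differ, however, and the nonlinearity returns in the transmission condition. We study the Robin-Robin method of Lions \cite{Lions} for such problems.

For linear equations, two equal Robin parameters give the rate $1-O(\sqrt h)$, see Gander, Halpern and Nataf \cite{GHN} and Xu and Qin \cite{XQ}. Chen, Xu and Zhang \cite{CXZ} made the rate independent of $h$. They place one parameter below the spectrum of the Dirichlet-to-Neumann operators and the other above it, and they relax the iteration. For monotone nonlinear operators there are the convergence results of Lions and Mercier \cite{LM} and of Engstr\"om and Hansen \cite{EH1,EH2}.

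Jumping nonlinearities lead to interface operators that are not monotone. Berninger, Kornhuber and Sander \cite{Ber,BKS1,BKS2} proved the convergence of the Dirichlet-Neumann and Robin methods in one space dimension, where the interface is a point. In two dimensions they observed convergence numerically and left the proof open. Seus {\sl et al.} \cite{Seus} proved the convergence of a linearized Robin iteration in higher dimensions, under a bound on the pressure gradient and a restriction on the time step. See also Synnev{\aa}g {\sl et al.} \cite{Syn} for the mixed formulation, and Gander, Lunowa and Rohde \cite{GLR} for waveform relaxation of parabolic problems. To our knowledge, the stationary problem and the case of large time steps have remained open.

We settle the question for the Robin method with sufficiently large parameters. The method converges in every dimension, with no smallness condition on the data or the time step. Moreover, for suitable constants $\gamma_0$, $C_0$ and $\theta_0<1$, the choice
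\[
\gamma_1=\gamma_0,\qquad \gamma_2\ge C_0h^{-1},\qquad \theta=\theta_0
\]
gives a rate $1-c$ that depends neither on $h$ nor on the initial guess (Theorem \ref{main}). Equal parameters are treated in Theorem \ref{equal}.

The unequal parameters and the relaxation come from \cite{CXZ}, with one change: $\gamma_1$ remains independent of $h$, but it must be large. The low frequencies of the error then follow a time stepping scheme, as in pseudo-transient continuation \cite{KK}, for an evolution that contracts in $L^1(\Gamma)$. The high frequencies are controlled by a G{\aa}rding inequality. Combining such an inequality with a compactness argument is in the spirit of Schatz \cite{Schatz}. We also borrow the logarithmic test function of \cite[Chapter 10]{GT} and \cite{Boc}, and the Lyapunov function of mirror descent \cite{NY}.

The model problem is
\begin{equation}\label{model}
-\operatorname{div}\big(k_i(p)A\nabla p+\bb(x,p)\big)+f(x,p)=0\quad\hbox{in }\Omega_i,\ i=1,2,
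\end{equation}
with $p=0$ on $\partial\Omega$, and with $p$ and the normal flux continuous across the interface $\Gamma$. We make the following assumptions.
\begin{itemize}
\item[(A1)] $\Omega,\Omega_1,\Omega_2\subset\mathbb R^d$, $d\ge2$, are bounded Lipschitz open sets, and $\Omega$ is the disjoint union of $\Omega_1$, $\Omega_2$ and $\Gamma=\partial\Omega_1\cap\Omega=\partial\Omega_2\cap\Omega$. The functions in $H^1(\Omega_i)$ that vanish on $\partial\Omega_i\cap\partial\Omega$ have a bounded linear extension to $H^1_0(\Omega)$. This is the usual hypothesis for two subdomains, cf.\ \cite{QV}.
\item[(A2)] The matrix $A(x)$ is symmetric, measurable, bounded and uniformly positive definite. The functions $k_i$, $\bb$, $f$ are bounded, measurable in $x$, and Lipschitz in $p$ with constant $L$. Further, $f$ is nondecreasing in $p$, and $k_-\le k_i\le k_+$ with $0<k_-\le1\le k_+$.
\end{itemize}
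An implicit Euler step of any length $\Delta t$ for the nondegenerate Richards equation has this form. There $\bb=k_i(p)A\mathbf e_d$ is the gravity term and $f=(\Theta_i(p)-\Theta_i(p^{\rm old}))/\Delta t$, where the water content $\Theta_i$ is bounded, Lipschitz and nondecreasing.

We treat the differential equation and its discretization together. For $h=0$, let $V=H_0^1(\Omega)$, let $I_h$ be the identity, and let $\la u,v\ra=\int_\Gamma uv$. For $h>0$, let $V\subset H^1_0(\Omega)$ be the $P_1$ finite element space, $I_h$ the nodal interpolation, and $\la u,v\ra=\int_\Gamma I_h(uv)$. In this case we assume:
\begin{itemize}
\item[(A3)] The grids are shape regular and quasi-uniform, and they resolve $\Omega_1$ and $\Omega_2$. On each element $\mathsf T$, distinct nodal basis functions satisfy $c^{\mathsf T}_{ab}:=-\int_{\mathsf T}A\nabla\phi_a\cdot\nabla\phi_b\ge0$.
\end{itemize}
For $A=I$ the last condition says that the elements are nonobtuse. We shall use it through the identity
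\begin{equation}\label{edge}
\int_{\mathsf T}A\nabla u\cdot\nabla v=\sum_{a<b}c^{\mathsf T}_{ab}\,\big(u(x_a)-u(x_b)\big)\big(v(x_a)-v(x_b)\big).
\end{equation}

Let $V_i=V|_{\Omega_i}$ and $\Lambda=V|_\Gamma$. We give $\Lambda$ the quotient norm of $V$. We write $\|\cdot\|_*$ for the dual norm, and $\la\cdot,\cdot\ra$ also for the duality pairing. The $L^2$ and $H^1$ norms are $\|\cdot\|_0$ and $\|\cdot\|_1$, taken piecewise for a pair in $V_1\times V_2$, and $\|v\|_\Gamma^2=\la v,v\ra$. By (A1) and Scott-Zhang interpolation \cite{SZ}, $V_i$ extends boundedly into $V$, uniformly in $h$. The constants $C,c>0$ depend only on the data in (A1)--(A3). In particular they do not depend on $h$, on the parameters of the iteration, or on the initial guess.

With the Kirchhoff transformations $\kappa_i(s)=\int_0^sk_i$, set
\begin{gather*}
a_i(u,v)=\int_{\Omega_i}A\nabla u\cdot\nabla v,\\
N_i(u;v)=a_i(I_h\kappa_i(u),v)+\int_{\Omega_i}\big(\bb(x,u)\cdot\nabla v+f(x,u)v\big).
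\end{gather*}
We seek $p_h\in V$ such that
\begin{equation}\label{weak}
N_1(p_h;v)+N_2(p_h;v)=0\qquad\forall v\in V.
\end{equation}
For $h=0$ we write $p$ for $p_h$.

\begin{definition}\label{RR}
(The nonlinear Robin-Robin DD method.) Given $g^0\in\Lambda'$, repeat for $n=0,1,\dots$:
\begin{enumerate}
\item Find $u_1^n\in V_1$ with $N_1(u_1^n;v)+\gamma_1\la u_1^n,v\ra=\la g^n,v\ra$ for all $v\in V_1$.
\item Set $g_2^n=(\gamma_1+\gamma_2)u_1^n-g^n$.
\item Find $u_2^n\in V_2$ with $N_2(u_2^n;v)+\gamma_2\la u_2^n,v\ra=\la g_2^n,v\ra$ for all $v\in V_2$.
\item Set $\tilde g^n=(\gamma_1+\gamma_2)u_2^n-g_2^n$.
\item Relax: $g^{n+1}=\theta g^n+(1-\theta)\tilde g^n$.
\end{enumerate}
The fluxes $\sigma_i^n\in\Lambda'$ are defined by $\la\sigma_i^n,v\ra=N_i(u_i^n;v)$, $v\in V_i$. If $\gamma_2=\infty$, Steps 2--4 mean that $u_2^n$ solves the Dirichlet problem with $u_2^n=u_1^n$ on $\Gamma$, and that $\tilde g^n=\gamma_1u_2^n-\sigma_2^n$.
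\end{definition}

By the chain rule, or by \eqref{edge} on each element,
\begin{equation}\label{coer}
\int A\nabla I_h\kappa_i(u)\cdot\nabla u\ge c\int|\nabla u|^2,\qquad|\nabla I_h\kappa_i(u)|\le C|\nabla u|.
\end{equation}
Since $\bb$ and $f$ are bounded, \eqref{weak} and all the subproblems have solutions. This follows from Brouwer's theorem if $h>0$, and from Schauder's theorem with frozen coefficients if $h=0$. Also $\|p_h\|_1\le C$. Our estimates hold for any choice of these solutions.

Put $G^n=\sigma_1^n+\sigma_2^n$. Steps 1--4 give $g^n=\sigma_1^n+\gamma_1u_1^n$, $g_2^n=\gamma_2u_1^n-\sigma_1^n=\gamma_2u_2^n+\sigma_2^n$ and $\tilde g^n=\gamma_1u_2^n-\sigma_2^n$. Hence
\begin{equation}\label{iter}
(u_1^n-u_2^n)|_\Gamma=\frac{G^n}{\gamma_2},\quad g^{n+1}=g^n-\omega G^n,\quad\omega=(1-\theta)\Big(1+\frac{\gamma_1}{\gamma_2}\Big).
\end{equation}

The paper proceeds as follows. In section 2 an example shows how the three parameters must be chosen. In section 3 we estimate the subdomain errors and prove the G{\aa}rding inequality. In section 4 we control the lower order term in that inequality. In section 5 we prove the two convergence theorems.

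\section{A von Neumann analysis}

Let $h=0$ and $\Omega=\{x\in\mathbb R^2:|\log|x||<H\}$. Let $\Gamma$ be the unit circle and $\Omega_1$ the inner part of $\Omega$. Take $A=I$, $f=0$, $k_1=1$, $k_2=\alpha$, and
\[
\bb(x,p)=(-1)^ik_i\,\beta\max\{-1,\min\{p,1\}\}\,\frac{(-x_2,x_1)}{|x|^2}\quad\hbox{in }\Omega_i,
\]
with constants $\alpha,\beta>0$. Then $p=0$ solves \eqref{model}. As long as $|u|\le1$, the equation in $\Omega_i$ is linear. In terms of $r=\log|x|$ and the polar angle $\vartheta$ it reads
\[
u_{rr}+u_{\vartheta\vartheta}+(-1)^i\beta u_\vartheta=0.
\]
On the mode $\exp(\mathrm i\ell\vartheta)$, $\ell\ge1$, the two Dirichlet-to-Neumann operators are the numbers
\[
S_1=z\coth(zH),\qquad S_2=\alpha\overline{S_1},\qquad\hbox{where } z=\sqrt{\ell^2+\mathrm i\ell\beta}.
\]
By \eqref{iter}, one iteration multiplies this mode of $g^n$ by
\begin{equation}\label{factor}
R=1-\omega\,\frac{\gamma_2}{\gamma_2+S_2}\cdot\frac{S_1+S_2}{\gamma_1+S_1}.
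\end{equation}

\begin{lemma}\label{unstable}
One can choose $\beta,H,\alpha$ so that the following holds for $\ell=1$. If $\gamma_1\ge0$ is small enough and $\gamma_2\le\infty$ is large enough, then $|R|>1$ for every $\theta<1$.
\end{lemma}

\begin{proof}
Let $H=\frac{3\pi}4\sqrt{2/\beta}$ and $\beta\to\infty$. Then $\arg z\to\pi/4$, $zH\to\frac{3\pi}4(1+\mathrm i)$, and
\[
\coth(zH)\to\frac{\sinh(3\pi/2)+\mathrm i}{\cosh(3\pi/2)}.
\]
The argument of this limit lies in $(0,\pi/4)$. So we can fix $\beta$ with $\arg S_1\in(\pi/4,\pi/2)$, and then $\operatorname{Re}(\overline{S_1}/S_1)<0$. Next fix $\alpha$ so large that $\operatorname{Re}(1+S_2/S_1)<0$. The coefficient of $-\omega$ in \eqref{factor} now has negative real part at $(\gamma_1,\gamma_2)=(0,\infty)$. By continuity the same is true nearby, and there $\operatorname{Re}R>1$.
\end{proof}

Thus the iterates started from an arbitrarily small multiple of $\cos\vartheta$ grow until they leave the linear range. No relaxation stabilizes the method when $\gamma_1$ is small and $\gamma_2$ is large. This includes the Dirichlet-Neumann method.

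\begin{rem}
Formula \eqref{factor} also suggests the remedy. As $\ell\to\infty$, we have $R\to1$ if $\gamma_2<\infty$, and $R\to1-\omega(1+\alpha)$ if $\gamma_2=\infty$. So $\gamma_2$ should exceed all frequencies present, and $\omega$ should be small. For fixed $\ell$ and $\gamma_2\ge\gamma_1\to\infty$, we have $R=1-(\omega/\gamma_1)(S_1+S_2+o(1))$. This is an Euler step for the equation $\lambda'=-(S_1+S_2)\lambda$.
\end{rem}

\section{Estimates on the subdomains}

We begin with the solution of \eqref{weak}.

\begin{lemma}\label{uniq}
Let $U$ be a bounded open set, $z\in H_0^1(U)$, $J\in L^2(U)^d$, $B\in L^2(U)$ and $0\le\mu\in L^\infty(U)$. Suppose that $J\cdot\nabla z\ge c|\nabla z|^2-B^2z^2$ and that $\int_U(J\cdot\nabla v+\mu zv)=0$ for all $v\in H_0^1(U)$. Then $z=0$.
\end{lemma}

\begin{proof}
For $\eta>0$ take $v=z/(\eta+|z|)$, so that $\nabla v=\eta\nabla z/(\eta+|z|)^2$. This gives
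\[
c\,\|\nabla\log(1+|z|/\eta)\|_0^2\le\|B\|_0^2.
\]
By the Poincar\'e inequality, $\log(1+|z|/\eta)$ stays bounded in $L^2$ as $\eta\to0$. Hence $z=0$.
\end{proof}

Applied to the difference of two solutions, with $B=C(1+|\nabla p|)$, the lemma shows that $p$ is unique. Moreover, $p$ solves a uniformly elliptic linear equation with bounded data on a Lipschitz domain. So $p\in C(\overline\Omega)$ by the De Giorgi-Nash theorem \cite[Theorem 8.29]{GT}. The next proof uses discrete truncation as in \cite{CR}.

\begin{lemma}\label{unif}
$\|p_h-p\|_{L^\infty(\Omega)}\to0$ as $h\to0$.
\end{lemma}

\begin{proof}
Consider any sequence of grids with $h\to0$. By \eqref{coer}, $p_h$ and $I_h\kappa_i(p_h)$ are bounded in $H^1$, and $\|I_h\kappa_i(p_h)-\kappa_i(p_h)\|_0\le Ch$. Test \eqref{weak} with $I_hv$, $v\in C_c^\infty(\Omega)$. We see that every weak limit of $p_h$ solves the problem with $h=0$. Hence $p_h\to p$ in $L^2$.

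Given $\epsilon>0$, choose a smooth $\phi$ with $p+\epsilon\le\phi\le p+2\epsilon$ on $\overline\Omega$. Let $z=p_h-I_h\phi$. For $l\ge0$ put
\[
z_l=I_h(z-l)_+\in V,\qquad\nu(l)=h^d\,\#\{a:z(x_a)>l\}.
\]
Then $\epsilon^2\nu(0)\le C\|p_h-I_hp\|_0^2\to0$. On any edge, the difference of $z$ times the difference of $z_l$ is at least the squared difference of $z_l$. Testing \eqref{weak} with $z_l$ and using \eqref{edge}, we get
\[
\|\nabla z_l\|_0^2\le C_\phi\int_\Omega(|\nabla z_l|+z_l),\qquad\hbox{so}\qquad\|\nabla z_l\|_0\le C_\phi\,\nu(l)^{1/2}.
\]
Fix $q>2$ with $H_0^1\subset L^q$. For $l'>l$,
\[
(l'-l)^q\,\nu(l')\le C\|z_l\|_{L^q}^q\le C_\phi\,\nu(l)^{q/2}.
\]
By Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS}, such an inequality implies $\nu(l)=0$ for $l\ge C_\phi\nu(0)^{1/2-1/q}$. Thus $\limsup\max(p_h-I_hp)\le2\epsilon$. The lower bound is proved in the same way, and $I_hp\to p$ uniformly.
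\end{proof}

For $h=0$ let $\bar v=|v|$. For $h>0$ let $\bar v$ be the elementwise maximum of $|v|$. In both cases $\|\bar v\|_0\le C\|v\|_0$.

\begin{lemma}\label{mult}
For each $\epsilon>0$ there are $C_\epsilon,h_\epsilon>0$ such that, for $0\le h\le h_\epsilon$,
\[
\int_{\Omega_i}|\nabla p_h|^2\,\bar v^2\le\epsilon\|v\|_1^2+C_\epsilon\|v\|_0^2\qquad\forall v\in V_i.
\]
\end{lemma}

\begin{proof}
Let $\epsilon<1$. By Lemma \ref{unif} there is a smooth $\phi$ such that $z=p_h-I_h\phi$ satisfies $|z|\le\epsilon$ for all small $h$. Take first $v\in V$, with $v\in C_c^\infty(\Omega)$ if $h=0$. Then
\[
|I_h(zv^2)|\le\bar v^2,\qquad|\nabla I_h(zv^2)-\bar v^2\nabla z|\le C\epsilon\,\bar v\,|\nabla v|.
\]
For $h>0$ the second bound holds because, on an element, the affine function $I_h(zv^2)-\bar v^2z$ has nodal values at most $C\epsilon h\bar v|\nabla v|$ in modulus. Test \eqref{weak} with $I_h(zv^2)$. By \eqref{coer},
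\[
c\int_\Omega|\nabla p_h|^2\bar v^2\le C_\phi\int_\Omega(1+|\nabla p_h|)\bar v^2+C\epsilon\int_\Omega(1+|\nabla p_h|)\bar v|\nabla v|.
\]
Young's inequality gives $\int_\Omega|\nabla p_h|^2\bar v^2\le C\epsilon^2\|v\|_1^2+C_\phi\|v\|_0^2$. For $h=0$ this extends to all of $V$ by density.

Now apply this bound to the extension $\tilde v\in V$ of $v\in V_i$. The extension in (A1) is compact into $L^2(\Omega)$. Ehrling's lemma and the $O(h)$ error of the Scott-Zhang interpolation give
\[
\|\tilde v\|_0\le(\epsilon'+Ch)\|v\|_1+C_{\epsilon'}\|v\|_0
\]
for every $\epsilon'>0$. Choose $\epsilon'$ and $h$ small in terms of $C_\phi$.
\end{proof}

From now on we assume
\[
2\le\gamma:=\gamma_1\le\gamma_2\le\infty,\qquad0\le\theta<1,
\]
so that $1-\theta\le\omega\le2(1-\theta)$. Let $\sigma_i^*$ be the fluxes of $p_h$, and $g^*=\sigma_1^*+\gamma p_h$. The errors are
\[
e_i^n=u_i^n-p_h,\qquad s_i^n=\sigma_i^n-\sigma_i^*,\qquad\xi^n=g^n-g^*.
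\]
Since $\sigma_1^*+\sigma_2^*=0$, \eqref{iter} gives
\begin{equation}\label{err}
\begin{aligned}
\xi^n&=s_1^n+\gamma e_1^n,&\qquad G^n&=s_1^n+s_2^n,\\
(e_1^n-e_2^n)|_\Gamma&=G^n/\gamma_2,&\xi^{n+1}&=\xi^n-\omega G^n.
\end{aligned}
\end{equation}
We measure $e^n=(e_1^n,e_2^n)$ by
\[
D_n=\|e^n\|_1,\qquad m_n=\min\{1,\|e^n\|_0^2\},
\]
and omit $n$ when it is fixed. Let $\kappa_0(s)=s$ and $k_0=1$. For $j=0,1,2$, put $K_j(v)=\kappa_j(p_h+v)-\kappa_j(p_h)$. Then
\begin{equation}\label{flux}
\la s_i,v\ra=a_i(I_hK_i(e_i),v)+r_i(v),\qquad r_i(v)=\int_{\Omega_i}e_i\,(\beta\cdot\nabla v+\mu v).
\end{equation}
Here $\beta$ and $\mu$ are difference quotients of $\bb$ and $f$, so
\begin{equation}\label{bmu}
|\beta|\le L,\qquad0\le\mu\le L.
\end{equation}
As $\bb$ and $f$ are also bounded, $|r_i(v)|\le C\sqrt m\,\|v\|_1$.

\begin{lemma}\label{gard}
For small $h$, large $\gamma$ and $j=0,1,2$,
\begin{gather}
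\|I_hK_j(e)\|_1\le CD,\qquad\|I_hK_j(e)-K_j(e)\|_0\le ChD,\label{g1}\\
\|s_1\|_*+\|s_2\|_*\le CD,\qquad\|e_1-e_2\|_\Gamma^2\le CD^2/\gamma_2,\label{g2}\\
\la s_1,I_hK_j(e_1)\ra+\la s_2,I_hK_j(e_2)\ra\ge c_0D^2-Cm,\label{g3}
\end{gather}
where $c_0>0$ is a constant.
\end{lemma}

\begin{proof}
For $h=0$ the chain rule gives
\[
\nabla K_j(e)=k_j(p+e)\nabla e+\big(k_j(p+e)-k_j(p)\big)\nabla p.
\]
For $h>0$ and two points $x,y$ of one element,
\[
K_j(e)(x)-K_j(e)(y)=\tilde k\,\big(e(x)-e(y)\big)+\int_{p_h(y)}^{p_h(x)}\big(k_j(s+e(y))-k_j(s)\big)\,ds,
\]
with $\tilde k\in[k_-,k_+]$. In both formulas the increment of $k_j$ is at most $C\min\{1,\bar e\}$ in modulus. Let
\[
\mathcal B=\int_\Omega|\nabla p_h|^2\min\{1,\bar e\}^2.
\]
If $\|e\|_0\le1$ we bound $\mathcal B$ by Lemma \ref{mult}, and otherwise by $\|\nabla p_h\|_0^2\le C$. In either case
\begin{equation}\label{B}
\mathcal B\le\epsilon D^2+C_\epsilon m\qquad(h\le h_\epsilon).
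\end{equation}
The two formulas and \eqref{B} give \eqref{g1}. The first bound in \eqref{g2} follows from \eqref{flux}. The second follows from $\gamma_2\|e_1-e_2\|_\Gamma^2=\la G,e_1-e_2\ra\le CD^2$.

Next multiply the formulas for $K_i$ and $K_j$, using \eqref{edge} when $h>0$. By Young's inequality,
\[
\sum_ia_i\big(I_hK_i(e_i),I_hK_j(e_i)\big)\ge c\|\nabla e\|_0^2-C\mathcal B.
\]
The broken Poincar\'e inequality $D^2\le C(\|\nabla e\|_0^2+\|e_1-e_2\|_\Gamma^2)$ and \eqref{g2} give $D^2\le C\|\nabla e\|_0^2$ for large $\gamma$. The terms $r_i$ contribute at most $C\sqrt m\,D$. So \eqref{g3} follows from \eqref{B} with a small fixed $\epsilon$.
\end{proof}

The last lemma of this section bounds a subdomain error by its trace.

\begin{lemma}\label{ehr}
For each $\epsilon>0$ there are $C_\epsilon,h_\epsilon>0$ with the following property. Let $0\le h\le h_\epsilon$, $z\in V_i$ and $y=I_h(\alpha z)$, where $\alpha$ is a function with $k_+^{-1}\le\alpha\le k_-^{-1}$. Suppose that \eqref{bmu} holds and that
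\[
a_i(z,v)+\int_{\Omega_i}y\,(\beta\cdot\nabla v+\mu v)=0\qquad\forall v\in V_i\hbox{ with }v|_\Gamma=0.
\]
Then $\|y\|_0\le\epsilon\|z\|_1+C_\epsilon\|y\|_\Gamma$.
\end{lemma}

\begin{proof}
The $L^2$ norms of $y$ and $z$ are equivalent, both on $\Omega_i$ and on $\Gamma$. If the claim fails, there is a sequence with $h\to0$, $\|y\|_0=1$, $\|z\|_1\le1/\epsilon$ and $\|z\|_\Gamma\to0$. A subsequence of $z$ converges weakly in $H^1$ and strongly in $L^2$ to some $z_\infty\in H_0^1(\Omega_i)$, and $z_\infty\ne0$.

We have $\|y-(I_h\alpha)z\|_0\le Ch\|\nabla z\|_0\to0$. Let $\beta_\infty$ and $\mu_\infty\ge0$ be weak-$*$ limits of $\beta I_h\alpha$ and $\mu I_h\alpha$. Testing with $I_hv$, $v\in C_c^\infty(\Omega_i)$, we obtain in the limit
\[
\int_{\Omega_i}\big((A\nabla z_\infty+\beta_\infty z_\infty)\cdot\nabla v+\mu_\infty z_\infty v\big)=0.
\]
By Lemma \ref{uniq}, $z_\infty=0$, a contradiction.
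\end{proof}

We apply the lemma to $y=u_i^n-u_i^{n'}$ and $z=I_h(\kappa_i(u_i^n)-\kappa_i(u_i^{n'}))$. With \eqref{g1} and \eqref{g2}, it gives, for $h\le h_\epsilon$,
\begin{equation}\label{two}
\|e^n-e^{n'}\|_0^2\le\Big(\epsilon+\frac{C_\epsilon}\gamma\Big)(D_n^2+D_{n'}^2)+C_\epsilon\|e_1^n-e_1^{n'}\|_\Gamma^2.
\end{equation}
With $p_h$ in place of $u^{n'}$, the same bound holds with $e^{n'}=0$.

\section{Decay of the low frequencies}

The term $Cm$ in \eqref{g3} need not be small at any one iteration. We show that it is small on average over many iterations.

\subsection{The limit equation}
In this subsection $h=0$. For $0\le\rho\le1$ and $e\in H^1_0(\Omega)$, define
\[
W_i^\rho(e)=\int_0^ek_i(p+\rho s)\,ds\quad\hbox{in }\Omega_i.
\]
For $\rho>0$ this is $K_i(\rho e)/\rho$, and for $\rho=0$ it is $k_i(p)e$. In both cases
\begin{equation}\label{W}
|\nabla W_i^\rho(e)-k_i(p+\rho e)\nabla e|\le L|\nabla p|\,|e|,
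\end{equation}
so $\|W_i^\rho(e)\|_1\le C\|e\|_1$ by Lemma \ref{mult}. Consider the evolution equation
\begin{equation}\label{flow}
\la\partial_te,v\ra+\sum_ia_i(W_i^\rho(e),v)+\int_\Omega e\,(\beta\cdot\nabla v+\mu v)=0\qquad\forall v\in H_0^1(\Omega).
\end{equation}
Here $\beta(x,t)$ and $\mu(x,t)$ satisfy \eqref{bmu}, and the time derivative acts on the trace only.

\begin{lemma}\label{decay}
For each $\epsilon>0$ there is an integer $T\ge1$, independent of $\rho,\beta,\mu$, such that every solution $e\in L^2(0,T+1;H_0^1(\Omega))$ of \eqref{flow} satisfies
\[
\int_T^{T+1}\|e\|_1^2\,dt\le\epsilon\int_0^1\|e\|_1^2\,dt.
\]
\end{lemma}

\begin{proof}
The trace of $e$ belongs to $L^2(\Lambda)\cap H^1(\Lambda')$. It is therefore continuous in time with values in $L^2(\Gamma)$. If $\varphi'$ is Lipschitz and $\varphi(0)=\varphi'(0)=0$, the usual chain rule gives $\frac d{dt}\int_\Gamma\varphi(e)=\la\partial_te,\varphi'(e)\ra$. Put $X=\|e\|_\Gamma^2$ and $Z=\|e\|_{L^1(\Gamma)}$, so that $Z^2\le CX$.

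Take $v=e$ in \eqref{flow}. By \eqref{W} and Lemma \ref{mult}, $X'+c\|e\|_1^2\le C\|e\|_0^2$. For almost every $t$, Lemma \ref{ehr} applies with $y=e$ and $z=W_i^\rho(e)$. The compactness of the trace gives $\|e\|_\Gamma\le\epsilon'\|e\|_1+C_{\epsilon'}Z$. Combining these, we find
\begin{equation}\label{L2}
X'+c\|e\|_1^2\le CZ^2.
\end{equation}

Next, for $\eta>0$, take $v=e/(\eta+|e|)$, and put $\ell_\eta=\log(1+|e|/\eta)$. By \eqref{W}, \eqref{bmu} and $\nabla p\in L^2$,
\begin{equation}\label{log}
\frac d{dt}\int_\Gamma(|e|-\eta\ell_\eta)+c\eta\|\nabla\ell_\eta\|_0^2\le C\eta.
\end{equation}
The integrand $|e|-\eta\ell_\eta$ lies between $0$ and $|e|$, and it tends to $|e|$ as $\eta\to0$. So $Z$ is nonincreasing. Since $X\le C\|e\|_1^2$, \eqref{L2} now gives
\begin{equation}\label{X}
X(t)\le\exp(-c(t-s))X(s)+CZ(s)^2\qquad(t\ge s).
\end{equation}

Let $M\ge2$ be an integer and $T=2M^2+1$. Choose $s_0\in(0,1)$ with $X_0:=X(s_0)\le C\int_0^1\|e\|_1^2\,dt$. By \eqref{X}, $X(t)\le CX_0$ for $t\ge s_0$. If $X_0=0$, the claim follows from \eqref{L2}. Otherwise let $\eta=\sqrt{X_0}/M^2$, and integrate \eqref{log} over $(s_0,s_0+M^2)$. As $Z(s_0)\le C\eta M^2$, there is a time $s$ in this interval at which
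\[
\|\ell_\eta(s)\|_\Gamma\le C\|\nabla\ell_\eta(s)\|_0\le C.
\]
The part of $\Gamma$ where $|e(s)|>M\eta$ therefore has measure at most $C/\log^2M$. By the Cauchy-Schwarz inequality,
\[
Z(s)\le CM\eta+\frac{C\sqrt{X(s)}}{\log M}\le\frac{C\sqrt{X_0}}{\log M}.
\]
Since $T-s\ge M^2$, \eqref{X} gives $X(T)\le CX_0/\log^2M$. Finally, by \eqref{L2},
\[
\int_T^{T+1}\|e\|_1^2\,dt\le C\big(X(T)+Z(T)^2\big)\le\frac{CX_0}{\log^2M}.
\]
It remains to take $M$ large.
\end{proof}

\subsection{The iteration}
Let $\tau=\omega/\gamma\le1$ and $t_n=n\tau$. We regard $e$, $G$, $D$ and $m$ as step functions of $t$, which take their $n$-th values on $[t_n,t_{n+1})$. Let $y(t)\in\Lambda'$ be the piecewise linear interpolant of the values $y(t_n)=\xi^n/\gamma$. By \eqref{err} and \eqref{g2},
\begin{equation}\label{bal}
y'=-G,\qquad\|G\|_*\le CD,\qquad\|y-e_1\|_*\le CD/\gamma.
\end{equation}

\begin{lemma}\label{window}
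For each $\epsilon>0$ there are an integer $T$ and numbers $\gamma_0,h_0>0$ with the following property. If $\gamma\ge\gamma_0$ and $0\le h\le h_0$, then for every sequence of iterates and every $t\ge0$,
\[
\int_{t+T}^{t+T+1}m\le\epsilon\int_t^{t+1}D^2+\frac\epsilon{T+1}\int_t^{t+T+1}D^2.
\]
\end{lemma}

\begin{proof}
Take $T$ from Lemma \ref{decay}, applied with $\epsilon/2$, and let $I=(0,T+1)$. Suppose that the claim fails. Then there is a sequence of counterexamples with $\gamma\to\infty$ and $h\to0$, where $h=0$ is allowed. We suppress its index, and shift time so that $t=0$.

Let $\hat\rho^2=\int_T^{T+1}m$. Because $m\le1$, we have $0<\hat\rho\le1$. We may assume that $\hat\rho\to\rho\in[0,1]$. Denote division by $\hat\rho$ by a hat. Then
\begin{equation}\label{norm}
\epsilon\int_0^1\hat D^2+\frac\epsilon{T+1}\int_I\hat D^2<1\le\int_T^{T+1}\|\hat e\|_0^2.
\end{equation}
So $\hat e$ is bounded in $L^2(I;H^1(\Omega_1)\times H^1(\Omega_2))$. In the rest of this proof the constants may depend on $\epsilon$.

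\emph{Compactness.} For $r>0$ let $\lambda(t)=(\hat e_1(t+r)-\hat e_1(t))|_\Gamma$. By \eqref{bal},
\[
\|\lambda(t)\|_*\le C\int_t^{t+r}\hat D+\frac C\gamma\big(\hat D(t)+\hat D(t+r)\big).
\]
Also $\|\lambda\|_\Gamma^2\le\|\lambda\|_*\|\lambda\|_\Lambda$ and $\|\lambda(t)\|_\Lambda\le C(\hat D(t)+\hat D(t+r))$. Hence $\int_0^{T+1-r}\|\lambda\|_\Gamma^2\le C(r+1/\gamma)$. By \eqref{two}, for each $\epsilon'>0$ and all sufficiently late members of the sequence,
\[
\int_0^{T+1-r}\|\hat e(t+r)-\hat e(t)\|_0^2\,dt\le C\epsilon'+C_{\epsilon'}r\qquad\hbox{for all } r\in(0,1).
\]
The remaining members are finite in number. So the time translates converge in $L^2(I\times\Omega)$ as $r\to0$, uniformly along the sequence. Together with the bound in $L^2(I;H^1)$, this implies relative compactness in $L^2(I\times\Omega)$, see \cite[Theorem 3]{Simon}.

Along a subsequence, $\hat e\to e_\infty$ strongly in $L^2(I\times\Omega)$, almost everywhere, and weakly in the piecewise $H^1$ norm. By \eqref{g2} the two traces of $e_\infty$ agree, so $e_\infty\in L^2(I;H_0^1(\Omega))$.

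\emph{The equation for $e_\infty$.} By Lemma \ref{unif} and the boundedness and continuity of $k_i$,
\[
\frac{K_i(e_i)}{\hat\rho}=\int_0^{\hat e_i}k_i(p_h+\hat\rho s)\,ds\to W_i^\rho(e_\infty)\quad\hbox{in }L^2(I\times\Omega_i).
\]
By \eqref{g1}, $I_hK_i(e_i)/\hat\rho$ has the same limit, weakly in $L^2(I;H^1(\Omega_i))$. We may assume that the coefficients $\beta$, $\mu$ in \eqref{flux} converge weakly-$*$. Their limits satisfy \eqref{bmu}.

Let $v\in C_c^\infty(\Omega)$ and $\chi\in C_c^\infty(I)$. By \eqref{bal},
\[
\int_I\chi'\,\la\hat y,I_hv\ra\,dt=\int_I\chi\,\la\hat G,I_hv\ra\,dt.
\]
On the left we may replace $\hat y$ by $\hat e_1$, with an error $O(1/\gamma)$. We may then replace $\la\hat e_1,I_hv\ra$ by $\int_\Gamma\hat e_1v$, with an error $O(h)$. On the right we insert \eqref{flux} and pass to the limit. By density, $e_\infty$ solves \eqref{flow}.

Now \eqref{norm}, weak lower semicontinuity and Lemma \ref{decay} give
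\[
1\le\int_T^{T+1}\|e_\infty\|_0^2\le\frac\epsilon2\int_0^1\|e_\infty\|_1^2\le\frac12,
\]
a contradiction.
\end{proof}

The next lemma turns a G{\aa}rding inequality into convergence. Its last step is the argument of Datko \cite{Datko}.

\begin{lemma}\label{sum}
Given $c_1,C_1>0$, there are $\gamma_0,h_0,c,C>0$ with the following property. Let $\gamma\ge\gamma_0$ and $0\le h\le h_0$. Suppose that numbers $\LL^n\ge0$ satisfy, for all $n$,
\begin{align}
\LL^{n+1}&\le\LL^n-\tau(c_1D_n^2-C_1m_n),\label{La}\\
\|e_1^n\|_\Gamma^2&\le C_1(\LL^n+D_n^2/\gamma).\label{Lb}
\end{align}
Then $\tau\sum_{n\ge0}D_n^2\le C\LL^0$. If in addition $\LL^n\le C_1D_n^2$ for all $n$, then
\begin{equation}\label{geo}
D_n^2\le C\tau^{-1}(1-c\tau)^nD_0^2.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{window} with $\epsilon=c_1/(4C_1)$. Let $S>T$ be an integer, and add the inequalities for $t=0,1,\dots,S-T-1$. Each unit interval occurs at most $T+1$ times in the last integral, so
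\[
\int_T^Sm\le2\epsilon\int_0^SD^2.
\]
By \eqref{La}, the piecewise linear interpolant of $\LL^n$ satisfies $\LL'\le-c_1D^2+C_1m$. We integrate this over $(0,S)$ and use $\LL\ge0$ and $m\le D^2$. The result is
\begin{equation}\label{S}
\frac{c_1}2\int_0^SD^2\le\LL^0+C_1\int_0^TD^2.
\end{equation}

To bound the last integral, use \eqref{two} with $e^{n'}=0$, and \eqref{Lb}. For large $\gamma$ and small $h$ they give $C_1m_n\le\frac12c_1D_n^2+C\LL^n$. Thus
\[
\LL^{n+1}\le(1+C\tau)\LL^n-\tfrac12c_1\tau D_n^2.
\]
By the discrete Gronwall inequality, $\int_0^TD^2\le C\LL^0$. Letting $S\to\infty$ in \eqref{S} proves the first claim.

The iteration may be restarted at any index. Under the additional hypothesis, $Q_n=\tau\sum_{j\ge n}D_j^2$ therefore satisfies
\[
Q_n\le C\LL^n\le C_2D_n^2=C_2(Q_n-Q_{n+1})/\tau
\]
with a constant $C_2\ge1$. Hence $Q_{n+1}\le(1-\tau/C_2)Q_n$. Since $\tau D_n^2\le Q_n$ and $Q_0\le C_2D_0^2$, \eqref{geo} follows.
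\end{proof}

\section{Convergence on general grids}

It remains to find a sequence $\LL^n$ for each choice of the parameters. For $h>0$ we shall use the inverse inequality
\begin{equation}\label{inv}
\|\lambda\|_\Lambda\le Ch^{-1/2}\|\lambda\|_\Gamma\qquad\forall\lambda\in\Lambda.
\end{equation}
By duality it gives $\|s\|_\Gamma\le Ch^{-1/2}\|s\|_*$, where $s\in\Lambda'$ is identified with an element of $\Lambda$ through $\la\cdot,\cdot\ra$.

\subsection{Equal parameters: $\gamma_1=\gamma_2$}
Here we use the energy of Lions \cite{Lions}. For $h=0$ it requires $g^0-g^*\in L^2(\Gamma)$. This holds if $g^0$ and the exact flux are square integrable.

\begin{theorem}\label{equal}
Assume (A1), (A2), and (A3) if $h>0$. There are constants $\gamma_0,h_0>0$ with the following property. If $0\le h\le h_0$, $\gamma_1=\gamma_2=\gamma\in[\gamma_0,\infty)$, $0\le\theta<1$ and $g^0-g^*\in L^2(\Gamma)$, then
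\[
\sum_{n\ge0}\|u^n-p_h\|_1^2\le\frac C{(1-\theta)\gamma}\,\|g^0-g^*\|_\Gamma^2.
\]
In particular, $u_i^n\to p_h$ in $H^1(\Omega_i)$. If $h>0$ and $\gamma=h^{-1/2}\ge\gamma_0$, then \eqref{geo} holds with $\tau=2(1-\theta)\sqrt h$.
\end{theorem}

\begin{proof}
By \eqref{err} and induction, $\xi^n$, $s_1^n$ and $s_2^n$ belong to $L^2(\Gamma)$. Let $\tilde\xi=\tilde g^n-g^*$. Then
\[
\xi=\gamma e_1+s_1,\qquad\gamma e_1-s_1=\gamma e_2+s_2,\qquad\tilde\xi=\gamma e_2-s_2.
\]
Expanding the squares, we get
\[
\|\tilde\xi\|_\Gamma^2=\|\xi\|_\Gamma^2-4\gamma\big(\la s_1,e_1\ra+\la s_2,e_2\ra\big).
\]
Put $\LL^n=\|\xi^n\|_\Gamma^2/(2\gamma^2)$, and note that $\tau=2(1-\theta)/\gamma$. By Step 5 and convexity,
\[
\LL^{n+1}\le\LL^n-\tau\big(\la s_1,e_1\ra+\la s_2,e_2\ra\big).
\]
So \eqref{g3} with $j=0$ gives \eqref{La}. The inequality $\|\xi\|_\Gamma^2\ge\gamma^2\|e_1\|_\Gamma^2-C\gamma D^2$ gives \eqref{Lb}. For $h>0$, \eqref{inv} and \eqref{g2} give $\LL^n\le C(1+\gamma^{-2}h^{-1})D_n^2$. Both claims now follow from Lemma \ref{sum}.
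\end{proof}

\subsection{Unequal parameters: $\gamma_2\ge C_0h^{-1}$}
The identity above needs $\gamma_1=\gamma_2$. We use instead that the principal part of Step 1 is a gradient in the Kirchhoff variable. Equip $V_1$ with the norm given by
\[
\|v\|_\gamma^2=\|v\|_1^2+\gamma\|v\|_\Gamma^2,
\]
and let $\|\cdot\|_{-\gamma}$ be the dual norm. Elements of $\Lambda'$ act on $V_1$ through the trace. For $x\in\Gamma$, let $\psi(x,\cdot)$ be the inverse of the function $s\mapsto\kappa_1(p_h(x)+s)-\kappa_1(p_h(x))$. It vanishes at $0$, and its slope lies in $[k_+^{-1},k_-^{-1}]$. Define
\[
F(w)=\frac12a_1(w,w)+\gamma\Big\la\int_0^w\psi(\cdot,s)\,ds,\,1\Big\ra,\qquad F^*(\xi)=\max_{w\in V_1}\big(\la\xi,w\ra-F(w)\big).
\]
Then $F(0)=0$, $F'(0)=0$, and $F'(w)v=a_1(w,v)+\gamma\la\psi(\cdot,w),v\ra$. By the Friedrichs inequality, $F'$ is strongly monotone and Lipschitz in the norm $\|\cdot\|_\gamma$, uniformly in $h$ and $\gamma$. Therefore $F^*$ has the Lipschitz derivative $(F')^{-1}$, and
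\begin{equation}\label{conj}
c\|\xi\|_{-\gamma}^2\le F^*(\xi)\le C\|\xi\|_{-\gamma}^2.
\end{equation}

\begin{lemma}\label{mirror}
There are constants $C_0,\omega_0,c_1,C_1>0$ with the following property. Let $h$ be small, $\gamma$ large and $\omega\le\omega_0$. Let $\gamma_2\ge C_0/h$, which means $\gamma_2=\infty$ when $h=0$. Then $\LL^n=F^*(\xi^n)/\gamma$ satisfies \eqref{La}, \eqref{Lb} and $\LL^n\le C_1D_n^2$.
\end{lemma}

\begin{proof}
Let $w=I_hK_1(e_1)$ and $\tilde w=(F')^{-1}\xi$. On $\Gamma$ we have $\psi(\cdot,w)=e_1$, at the nodes if $h>0$. By \eqref{err} and \eqref{flux}, $F'(w)=\xi-r_1$. Hence
\[
\|\tilde w-w\|_\gamma\le C\|r_1\|_{-\gamma}\le C\sqrt m.
\]
By \eqref{g2} and the extension property, $\|G\|_{-\gamma}\le CD$. This is the nonlinear form of the comparison between the two Dirichlet-to-Neumann operators in \cite{CXZ}. It follows that
\begin{equation}\label{step}
\begin{aligned}
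F^*(\xi-\omega G)&\le F^*(\xi)-\omega\la G,\tilde w\ra+C\omega^2\|G\|_{-\gamma}^2\\
&\le F^*(\xi)-\omega\la G,w\ra+C\omega D\sqrt m+C\omega^2D^2.
\end{aligned}
\end{equation}

Let $\lambda=(I_hK_1(e_1)-I_hK_1(e_2))|_\Gamma$. By \eqref{g3} with $j=1$,
\[
\la G,w\ra=\sum_i\la s_i,I_hK_1(e_i)\ra+\la s_2,\lambda\ra\ge c_0D^2-Cm+\la s_2,\lambda\ra.
\]
If $\gamma_2=\infty$, then $\lambda=0$. Otherwise $h>0$, and \eqref{err}, \eqref{g2} and \eqref{inv} give
\[
|\la s_2,\lambda\ra|\le k_+\|s_2\|_\Gamma\,\|e_1-e_2\|_\Gamma=\frac{k_+}{\gamma_2}\|s_2\|_\Gamma\|G\|_\Gamma\le\frac{CD^2}{h\gamma_2}.
\]
Choose $C_0$ so that this is at most $c_0D^2/4$. Choose $\omega_0$ so that the last term in \eqref{step} is at most $\omega c_0D^2/4$. By Young's inequality,
\[
F^*(\xi^{n+1})\le F^*(\xi^n)-\omega\big(\tfrac14c_0D_n^2-Cm_n\big).
\]
Dividing by $\gamma$, we obtain \eqref{La}.

Next, by \eqref{err} and \eqref{g2},
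\[
\gamma\|e_1\|_\Gamma^2=\la\xi-s_1,e_1\ra\le\|\xi\|_{-\gamma}\big(D+\sqrt\gamma\,\|e_1\|_\Gamma\big)+CD^2.
\]
So $\gamma\|e_1\|_\Gamma^2\le C\|\xi\|_{-\gamma}^2+CD^2$, which is \eqref{Lb} in view of \eqref{conj}. Finally, $\|\xi\|_{-\gamma}\le CD+\sqrt\gamma\,\|e_1\|_\Gamma\le C\sqrt\gamma\,D$, and so $\LL^n\le CD_n^2$.
\end{proof}

\begin{theorem}\label{main}
Assume (A1), (A2), and (A3) if $h>0$. There are constants $h_0,\gamma_0,C_0>0$ and $\theta_0\in(0,1)$ with the following property. Let $0\le h\le h_0$ and
\[
\gamma_1\ge\gamma_0,\qquad\max\{\gamma_1,C_0h^{-1}\}\le\gamma_2\le\infty,\qquad\theta_0\le\theta<1.
\]
Then, for every initial guess $g^0\in\Lambda'$, the iterates of Definition \ref{RR} satisfy
\[
\|u^n-p_h\|_1^2\le\frac{C\gamma_1}{1-\theta}\Big(1-c\,\frac{1-\theta}{\gamma_1}\Big)^n\|u^0-p_h\|_1^2.
\]
In particular, $p_h$ is unique, and for $\gamma_1=\gamma_0$ and $\theta=\theta_0$ the rate is independent of $h$.
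\end{theorem}

\begin{proof}
Take $C_0$ and $\omega_0\le1$ from Lemma \ref{mirror}, and let $\theta_0=1-\omega_0/2$. Then $\omega\le\omega_0$. Apply Lemma \ref{sum} to the sequence $\LL^n$ of Lemma \ref{mirror}. Since
\[
(1-\theta)/\gamma_1\le\tau\le2(1-\theta)/\gamma_1,
\]
\eqref{geo} is the asserted estimate. The same iterates converge to every solution of \eqref{weak}, so there is only one.
\end{proof}

\begin{rem}
By Lemma \ref{unstable}, the condition $\gamma_1\ge\gamma_0$ cannot be removed from Theorem \ref{main}. That example uses the term $\bb$. We have not decided whether the Dirichlet-Neumann method can fail when $\bb=0$. The constants $\gamma_0$ and $h_0$ come from compactness arguments and are not explicit. All constants depend on the data in (A2), and hence on $\Delta t$ in the case of the Richards equation. Degenerate coefficients, with $\inf k_i=0$, are not covered. We report no numerical tests.
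\end{rem}

\begin{thebibliography}{99}

\bibitem{Ber} H. Berninger, Domain decomposition methods for elliptic problems with jumping nonlinearities and application to the Richards equation, Ph.D. thesis, Freie Universit\"at Berlin, 2007.

\bibitem{BKS1} H. Berninger, R. Kornhuber and O. Sander, On nonlinear Dirichlet-Neumann algorithms for jumping nonlinearities, in Domain Decomposition Methods in Science and Engineering XVI, Springer, 2007.

\bibitem{BKS2} H. Berninger, R. Kornhuber and O. Sander, Convergence behaviour of Dirichlet-Neumann and Robin methods for a nonlinear transmission problem, in Domain Decomposition Methods in Science and Engineering XIX, Springer, 2011.

\bibitem{Boc} L. Boccardo, Some developments on Dirichlet problems with discontinuous coefficients, Boll. Unione Mat. Ital. (9), {\bf 2} (2009), 285-297.

\bibitem{CXZ} W. Chen, X. Xu and S. Zhang, On the optimal convergence rate of a Robin-Robin domain decomposition method, J. Comput. Math., {\bf 32} (2014), 456-475.

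\bibitem{CR} P. G. Ciarlet and P.-A. Raviart, Maximum principle and uniform convergence for the finite element method, Comput. Methods Appl. Mech. Engrg., {\bf 2} (1973), 17-31.

\bibitem{Datko} R. Datko, Uniform asymptotic stability of evolutionary processes in a Banach space, SIAM J. Math. Anal., {\bf 3} (1972), 428-445.

\bibitem{EH1} E. Engstr\"om and E. Hansen, Convergence analysis of the nonoverlapping Robin-Robin method for nonlinear elliptic equations, SIAM J. Numer. Anal., {\bf 60} (2022), 585-605.

\bibitem{EH2} E. Engstr\"om and E. Hansen, Linearly convergent nonoverlapping domain decomposition methods for quasilinear parabolic equations, arXiv:2308.15314.

\bibitem{GHN} M. J. Gander, L. Halpern and F. Nataf, Optimized Schwarz methods, in Twelfth International Conference on Domain Decomposition Methods, Chiba, 2001.

\bibitem{GLR} M. J. Gander, S. B. Lunowa and C. Rohde, Non-overlapping Schwarz waveform-relaxation for nonlinear advection-diffusion equations, SIAM J. Sci. Comput., {\bf 45} (2023), A49-A73.

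\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{KK} C. T. Kelley and D. E. Keyes, Convergence analysis of pseudo-transient continuation, SIAM J. Numer. Anal., {\bf 35} (1998), 508-523.

\bibitem{KS} D. Kinderlehrer and G. Stampacchia, An Introduction to Variational Inequalities and Their Applications, Academic Press, 1980.

\bibitem{Lions} P. L. Lions, On the Schwarz alternating method III: a variant for nonoverlapping subdomains, in Third International Symposium on Domain Decomposition Methods for Partial Differential Equations, SIAM, 1990, 202-223.

\bibitem{LM} P. L. Lions and B. Mercier, Splitting algorithms for the sum of two nonlinear operators, SIAM J. Numer. Anal., {\bf 16} (1979), 964-979.

\bibitem{NY} A. S. Nemirovsky and D. B. Yudin, Problem Complexity and Method Efficiency in Optimization, Wiley, 1983.

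\bibitem{QV} A. Quarteroni and A. Valli, Domain Decomposition Methods for Partial Differential Equations, Oxford University Press, 1999.

\bibitem{Schatz} A. H. Schatz, An observation concerning Ritz-Galerkin methods with indefinite bilinear forms, Math. Comp., {\bf 28} (1974), 959-962.

\bibitem{SZ} L. R. Scott and S. Zhang, Finite element interpolation of nonsmooth functions satisfying boundary conditions, Math. Comp., {\bf 54} (1990), 483-493.

\bibitem{Seus} D. Seus, K. Mitra, I. S. Pop, F. A. Radu and C. Rohde, A linear domain decomposition method for partially saturated flow in porous media, Comput. Methods Appl. Mech. Engrg., {\bf 333} (2018), 331-355.

\bibitem{Simon} J. Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl., {\bf 146} (1987), 65-96.

\bibitem{Syn} {\AA}. v. B. Synnev{\aa}g, W. M. Boon, F. A. Radu and S. E. Gasda, Linear Robin-type domain decomposition scheme for mixed formulation of Richards' equation, arXiv:2609.26478.

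\bibitem{XQ} X. Xu and L. Qin, Spectral analysis of Dirichlet-Neumann operators and optimized Schwarz methods with Robin transmission conditions, SIAM J. Numer. Anal., {\bf 47} (2010), 4540-4568.

\end{thebibliography}

\end{document}
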